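\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathrm{P}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}_2}
\def\Sq{\mathrm{Sq}}
\def\sw{\mathrm{sw}}
\def\imm{\mathrm{imm}}
\def\emb{\mathrm{emb}}

\title{Nonbounding manifolds of logarithmic codimension in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least codimension in which a closed $n$-manifold that is not a boundary can be immersed or embedded in Euclidean space. Every dimension $n\geq2$ other than $3$ contains a nonbounding manifold that embeds in codimension at most $4\log_2n+3$, and this order of growth is optimal for almost all $n$. For immersions we find the least codimension in every dimension, up to a factor of two and an additive constant. We also determine, with an error of at most one, the immersion dimension up to cobordism of every even-dimensional real projective space.
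\end{abstract}

\section{Outline}
A closed hypersurface of Euclidean space is a boundary. We ask how large the codimension must be before a nonbounding manifold can appear. The results are Theorems~\ref{embed} and~\ref{immerse} for arbitrary nonbounding manifolds, and Theorems~\ref{proj} and~\ref{gens} for projective spaces and for generators of the unoriented cobordism ring.

\medskip
All of the upper bounds come from one family of manifolds, described in Theorem~\ref{models}. Section~\ref{upper} deduces the bounds from this family, which is constructed in Section~\ref{construction}. The lower bounds are proved in Section~\ref{lower}.

\section{Least codimensions}\label{results}
Manifolds are smooth and closed, cobordism is unoriented, and cohomology has coefficients in $\F$. We write $\P^n$ for real projective space, $\bar w_i$ for the normal Stiefel--Whitney classes, and $\alpha(n)$ for the number of ones in the binary expansion of $n$. The value of a top-dimensional class $z$ on a manifold $M$ is $z[M]$.

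\medskip
We use the following facts, due to Thom~\cite{Thom}. Stiefel--Whitney numbers determine cobordism classes. The cobordism ring is a polynomial algebra over $\F$, with one generator in each dimension not of the form $2^j-1$. An $n$-manifold $M$ can serve as a generator, and is then called \emph{indecomposable}, exactly when $s_n[M]\neq0$, where $s_n$ is the $n$-th power sum of the Stiefel--Whitney roots of the normal bundle. In particular, products of nonbounding manifolds do not bound, and nonbounding $n$-manifolds exist for all $n\neq1,3$.

\begin{definition}
For $n\geq2$ with $n\neq3$, let $\imm(n)$, respectively $\emb(n)$, be the least $k$ such that some nonbounding $n$-manifold immerses, respectively embeds, in $\R^{n+k}$. For $n\geq0$ put
\begin{equation}\label{mu}
\mu(n)=\min\{k\geq0:\ \alpha(n+2k)\leq k\}.
\end{equation}
\end{definition}

Since $\alpha$ is subadditive, the inequality in~(\ref{mu}) holds for every $k\geq\mu(n)$.

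\begin{theorem}\label{embed}
For $n\geq2$ with $n\neq3$,
$$\mu(n)+1\;\leq\;\emb(n)\;\leq\;4\log_2n+3.$$
For even $n$, there is a manifold of odd Euler characteristic satisfying the upper bound.
\end{theorem}

\begin{theorem}\label{immerse}
For $n\geq2$ with $n\neq3$,
$$\mu(n)\;\leq\;\imm(n)\;\leq\;\begin{cases}2\mu(n),&n\mbox{ even};\\ 2\mu(n)+8,&n\mbox{ odd}.\end{cases}$$
\end{theorem}

Thus $\imm$ is bounded on a set of dimensions if and only if $\mu$ is. For a typical dimension the two theorems give the following.

\begin{corollary}\label{typical}
Let $\varepsilon>0$. For all $n$ outside a set of density zero,
$$\left(\tfrac12-\varepsilon\right)\log_2n\leq\imm(n)\leq(1+\varepsilon)\log_2n$$
and
$$\left(\tfrac12-\varepsilon\right)\log_2n\leq\emb(n)\leq4\log_2n+3.$$
\end{corollary}

Next we turn to individual cobordism classes. For a nonbounding $M$, let $\sw(M)$ be the least $k$ such that every Stiefel--Whitney number of $M$ containing a factor $\bar w_i$ with $i>k$ is zero. No manifold cobordant to $M$ immerses in codimension less than $\sw(M)$. For projective spaces this bound is off by at most one.

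\begin{theorem}\label{proj}
Let $n\geq2$ be even, and let $q$ be the least power of $2$ greater than $n$. Then $\sw(\P^n)=q-1-n$, and $\P^n$ is cobordant to a manifold that immerses in $\R^q$.
\end{theorem}

\begin{theorem}\label{gens}
Assume that $n+1$ is not a power of $2$. Let $q$ be the least power of $2$ greater than $n$, and let $b$ be the largest power of $2$ dividing $n+1$.
\begin{itemize}
\item[{\rm(a)}] No indecomposable $n$-manifold immerses in $\R^{q-2}$.
\item[{\rm(b)}] Some indecomposable $n$-manifold immerses in $\R^q$ if $n$ is even, and in $\R^{q+2b-1}$ if $n$ is odd.
\end{itemize}
\end{theorem}

The error in Theorem~\ref{proj} cannot always be removed. For $n=q-2$ we have $\sw(\P^n)=1$, but a nonbounding manifold immersed in codimension one is cobordant to a point, to $\P^2$, or to $\P^6$ (\cite{Brown77}; see~\cite[Proposition~1]{Stong}).

\medskip
The manifolds behind these results are as follows.

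\begin{theorem}\label{models}
Let $q\geq2$ be a power of $2$, and let $0\leq n\leq q-2$. There is an $n$-manifold $V=V^n_q$ with real line bundles $\gamma$ and $\delta$ such that:
\begin{itemize}
\item[{\rm(a)}] the stable normal bundle of $V$ is represented by $(q-1-n)\gamma\oplus\delta$;
\item[{\rm(b)}] the classes $x=w_1(\gamma)$ and $t=w_1(\delta)$ satisfy $x^n[V]=1$ and $x^{n-i}t^i[V]=0$ for $1\leq i\leq n$.
\end{itemize}
\end{theorem}

The stable normal bundle of $\P^n$ is $-(n+1)\gamma$. Adding $q\gamma$ does not change its Stiefel--Whitney classes, although it usually changes the bundle. Theorem~\ref{models} says that this addition can be carried out within the cobordism class, at the cost of one line bundle that no characteristic number detects.

\medskip
Immersions and embeddings up to cobordism were studied by R.~L.~W.~Brown~\cite{Brown71}. He settled the question at the opposite extreme from ours: every $n$-manifold is cobordant to one that immerses in $\R^{2n-\alpha(n)}$ and embeds in $\R^{2n-\alpha(n)+1}$. The question of what happens in small codimension was taken up by Liulevicius~\cite{Liu} and Brown~\cite{Brown77} for codimension one, and by Stong~\cite{Stong} for codimensions up to three. In general dimensions, the best construction we know from this literature uses products of copies of $\P^6$, and gives codimension about $n/6$. Theorems~\ref{embed} and~\ref{immerse} replace this linear bound by a logarithmic one.

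\medskip
Our contribution is the upper bounds. The lower bound $\mu(n)$ is the geometric form of Wood's solution of Peterson's conjecture~\cite{Wood}, in the symmetric version of Janfada and Wood~\cite{JW}. The homotopy theory we need comes from Mahowald's construction of the elements $\eta_j$~\cite{Mah}. To our recollection it is known that these elements factor through the double transfer (compare~\cite{Minami}), so we claim no priority for Proposition~\ref{sphere} below. We prove it because we need the exact Hurewicz image.

\begin{remark}
We do not determine the optimal constants in Corollary~\ref{typical}. Also, Theorem~\ref{embed} gives the order of $\emb(n)$ only when $\mu(n)$ is comparable to $\log n$. For instance, we do not know whether $\emb(2^j-2)$ is bounded.
\end{remark}

\section{Immersions and embeddings}\label{upper}
In this section we assume Theorem~\ref{models} and prove the upper bounds. By Hirsch's theorem~\cite{Hirsch}, an $n$-manifold immerses in $\R^{n+k}$, for $k\geq1$, if its stable normal bundle is represented by a bundle of rank $k$. Hence
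\begin{equation}\label{Vimm}
V^n_q\mbox{ immerses in }\R^q.
\end{equation}

\noindent{\bf Projective spaces and generators.} We have $\bar w(V^n_q)=(1+x)^{q-1-n}(1+t)$. By Theorem~\ref{models}(b), the characteristic numbers of $V_q^n$ are obtained by setting $t=0$ and taking the coefficient of $x^n$. On $\P^n$ we have $(1+x)^q=1$, so that
\begin{equation}\label{wbarP}
\bar w(\P^n)=(1+x)^{-n-1}=(1+x)^{q-1-n}.
\end{equation}
Therefore
\begin{equation}\label{cobordant}
V^n_q\mbox{ is cobordant to }\P^n.
\end{equation}
Together with~(\ref{Vimm}), this gives the immersion in Theorem~\ref{proj}. It also gives Theorem~\ref{gens}(b) for even $n$, because $s_n[\P^n]=n+1$.

\begin{proof}[Proof of Theorem~{\rm\ref{gens}(b)} for odd $n$]
Put $a=n+1-b$. Then $b\geq2$, and $a$ is a positive multiple of $2b$. Hence $a,b<n$, and $\binom{a+b}b$ is odd. Let $\gamma'$ be the tautological line bundle on $\P^b$, put $y=w_1(\gamma')$, and let
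$$H\subset V^a_q\times\P^b$$
be the zero set of a transverse section of $\gamma\otimes\gamma'$. By Whitney's theorem $\P^b$ immerses in $\R^{2b-1}$, so the $n$-manifold $H$ immerses in $\R^{q+2b-1}$. Its stable normal bundle is
$$(q-1-a)\gamma+\delta-(b+1)\gamma'+\gamma\otimes\gamma'.$$
The classes $x^n$, $t^n$ and $y^n$ vanish since $n>a,b$. Consequently
$$s_n[H]=(x+y)^n[H]=(x+y)^{a+b}[V^a_q\times\P^b]=\binom{a+b}b=1.\qedhere$$
\end{proof}

\noindent{\bf Immersed products.} For $a\geq1$ put
$$Q_a=V^{2^{a+1}-2}_{2^{a+1}},$$
and let $Q_0$ be a point. By~(\ref{Vimm}) and~(\ref{cobordant}), $Q_a$ has dimension $2(2^a-1)$, immerses in codimension two, and has odd Euler characteristic. In particular it does not bound. We also fix a nonbounding $5$-manifold $E$. By Whitney's theorems, $E$ immerses in $\R^9$ and embeds in $\R^{10}$.

\begin{proof}[Proof of the upper bounds in Theorem~{\rm\ref{immerse}}]
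Let $k=\mu(n)$, and suppose first that $n$ is even. Then
$$\alpha(n/2+k)\leq k\leq n/2+k.$$
Starting from the binary expansion and repeatedly splitting a term into two halves, we can write $n/2+k=2^{a_1}+\cdots+2^{a_k}$ with exactly $k$ terms. The product $Q_{a_1}\times\cdots\times Q_{a_k}$ has dimension $n$, does not bound, and immerses in codimension $2k$.

If $n\geq5$ is odd, then so is $n+2k$, and
$$\alpha\bigl(n-5+2(k+2)\bigr)=\alpha(n+2k-1)\leq k-1.$$
Thus $\mu(n-5)\leq k+2$. Multiplying the product just constructed in dimension $n-5$ by $E$ gives codimension at most $2(k+2)+4$.
\end{proof}

\noindent{\bf Embedded products.} We pass to embeddings with a lemma used by Brown in~\cite{Brown71}.

\begin{lemma}\label{product}
Suppose that $A$ embeds in $\R^s$, that a $d$-manifold $B$ immerses in $\R^r$, and that $s+r\geq2d+1$. Then $A\times B$ embeds in $\R^{s+r}$.
\end{lemma}

\begin{proof}
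The normal bundle of the immersion $B\to\R^r\subset\R^{s+r}$ contains a trivial subbundle of rank $s$. By general position this immersion is regularly homotopic to an embedding, which has an isomorphic normal bundle. A tubular neighborhood of the embedding contains $B\times\R^s$, and hence $B\times A$.
\end{proof}

For $B=Q_a$ the lemma reads as follows:
\begin{equation}\label{step}
\mbox{if $A$ embeds in $\R^s$ and $s\geq2^{a+1}-3$, then $A\times Q_a$ embeds in $\R^{s+2^{a+1}}$.}
\end{equation}
Such a step raises the codimension by two, while it can roughly double the dimension. To reach a prescribed dimension we use an elementary observation.

\begin{lemma}\label{greedy}
Every integer $\rho$ with $0\leq\rho\leq2^{\ell+1}-2$ is a sum of at most $\ell+1$ numbers of the form $2^a-1$ with $1\leq a\leq\ell$.
\end{lemma}

\begin{proof}
For $\ell=0$ take the empty sum. Let $\ell\geq1$. If $\rho=2(2^\ell-1)$, two terms suffice. Otherwise, subtract $2^\ell-1$ from $\rho$ if $\rho\geq2^\ell-1$. What is left is at most $2^\ell-2$, and induction applies.
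\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~{\rm\ref{embed}}]
If $n$ is even, let $A$ be a point in $\R^1$ and put $n'=n$. If $n$ is odd, let $A$ be $E\subset\R^{10}$ and put $n'=n-5$. In both cases $A$ lies in $\R^{s_0}$ with $s_0\geq1$ and has codimension at most $5$.

Let $\ell\geq0$ be maximal with $\sum_{a=1}^{\ell}(2^a-1)\leq n'/2$. The difference between the two sides is at most $2^{\ell+1}-2$, so Lemma~\ref{greedy} gives
$$\frac{n'}2=\sum_{a=1}^{\ell}(2^a-1)+\sum_{i=1}^r(2^{a_i}-1),\qquad r\leq\ell+1,\quad1\leq a_i\leq\ell.$$
Consider the nonbounding $n$-manifold
$$M=A\times Q_1\times Q_2\times\cdots\times Q_\ell\times Q_{a_1}\times\cdots\times Q_{a_r}.$$
Its Euler characteristic is odd when $n$ is even. We adjoin the factors in the order shown. When the factor $Q_a$ of the first group is reached, the ambient dimension is
$$s_0+2^2+\cdots+2^a=s_0+2^{a+1}-4\geq2^{a+1}-3,$$
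so~(\ref{step}) applies. It applies to the last $r$ factors as well, since $a_i\leq\ell$ and the ambient dimension only increases. Thus $M$ embeds in codimension at most $5+2(\ell+r)\leq4\ell+7$.

If $\ell\geq2$, then $n\geq2(2^{\ell+1}-2-\ell)\geq2^{\ell+1}$, and so $4\ell+7\leq4\log_2n+3$. If $\ell\leq1$, then $n\leq11$, and Whitney's theorem embeds $M$ in codimension $n\leq4\log_2n+3$.
\end{proof}

\begin{example}
Let $n=2^{\ell+2}-2\ell-4$ with $\ell\geq1$. Here $r=0$, and the construction gives codimension $2\ell+1$. Both $n+2\ell$ and $n+2\ell-2$ have exactly $\ell$ binary ones, so $\mu(n)=\ell$. Hence $\ell+1\leq\emb(n)\leq2\ell+1$. For instance, some manifold of dimension $1004$ and odd Euler characteristic embeds in codimension $17$, whereas every manifold of that dimension embedded in codimension $8$ bounds.
\end{example}

\section{The manifolds $V^n_q$}\label{construction}
In this section spectra and stable maps are localized at $2$, and $\P=\P^\infty$. The reduced cohomology of $\P\wedge\P$ has basis $x^at^b$ with $a,b\geq1$. Its stable homotopy groups are finite $2$-groups, so localization does not change them.

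\begin{proposition}\label{sphere}
For every power of two $q\geq2$ there is a stable map $f\colon S^q\to\P\wedge\P$ such that $f^*(x^{q-1}t)\neq0$ and $f^*(x^at^{q-a})=0$ for $1\leq a\leq q-2$.
\end{proposition}

For $q=2,4,8$, take the class of the parallelizable manifold $\P^{q-1}\times\P^1\subset\P\times\P$. From now on $q=8m\geq16$.

\medskip\noindent{\bf The input from homotopy theory.} Let $X$ be the $m$-th summand in Snaith's stable splitting of $\Omega^2S^9$. Explicitly,
$$X=F(\R^2,m)_+\wedge_{\Sigma_m}(S^7)^{\wedge m},$$
where $F(\R^2,m)$ is the space of ordered configurations of $m$ points in the plane. This is a connected space whose reduced cohomology lies in degrees $7m$ through $q-1$, and $H^{q-1}(X)=\F$. We quote four results.

\begin{itemize}
\item[(i)] (Mahowald~\cite[Theorem~2]{Mah}.) There is a stable map $h\colon X\to S^0$ such that $\Sq^q$ is nonzero on the bottom class of the mapping cone of $h$.
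\item[(ii)] (Kahn--Priddy~\cite{KP}.) The transfer $\lambda\colon\P\to S^0$ induces a map $\Omega^\infty\Sigma^\infty\P\to\Omega_0^\infty S^\infty$ that has a $2$-local homotopy section.
\item[(iii)] (Brown--Gitler~\cite{BG}.) There are spectra $B(k)$, with classes $\iota\in H^0(B(k))$, such that the map $B(k)_i(Y)\to H_i(Y;\F)$ induced by $\iota$ is onto for every CW complex $Y$ and every $i\leq2k+1$.
\item[(iv)] (Brown--Peterson~\cite{BP}.) At the prime $2$, the suspension spectrum of $X$ is equivalent to $\Sigma^{7m}B(m/2)$.
\end{itemize}
Write $u\in H^{7m}(X)$ for the class corresponding to $\iota$ under~(iv), and $v$ for the nonzero class in $H^{q-1}(X)$.

\begin{lemma}\label{mapg}
There is a stable map $g\colon X\to\P$ with $g^*(x^{q-1})=v$.
\end{lemma}

\begin{proof}
Since $X$ is a connected space, the adjoint of $h$ takes values in $\Omega^\infty_0S^\infty$. By~(ii), $h=\lambda g$ for some stable map $g$. We obtain a map of mapping cones $C_h\to C_\lambda$ which is the identity on $S^0$ and induces $\Sigma g$ on the quotients by $S^0$. By~(i) and the naturality of $\Sq^q$, this map is nonzero on $H^q$. As $H^q(C_\lambda)$ is spanned by the suspension of $x^{q-1}$, we get $g^*(x^{q-1})\neq0$.
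\end{proof}

\begin{lemma}\label{maps}
There is a stable map $\sigma\colon S^q\to X\wedge\P$ with $\sigma^*(v\otimes t)\neq0$.
\end{lemma}

\begin{proof}
Apply~(iii) with $k=m/2$ to the generator of $H_m(\P;\F)$, and suspend $7m$ times. By~(iv), the result is a stable map $\sigma\colon S^q\to X\wedge\P$ with $\sigma^*(u\otimes t^m)\neq0$.

The homomorphism $\sigma^*$ vanishes on the image of $\Sq^i$ for every $i>0$. If $p$ is a power of $2$, the total square of $t^p$ is $t^p+t^{2p}$. The Cartan formula for $\Sq^p(z\otimes t^p)$ therefore gives
$$\sigma^*(z\otimes t^{2p})=\sigma^*(\Sq^pz\otimes t^p)\qquad\mbox{for }z\in\widetilde H^{q-2p}(X).$$
Using this for $p=m/2,m/4,\ldots,1$, we find
$$\sigma^*\bigl(\Sq^1\Sq^2\cdots\Sq^{m/2}u\otimes t\bigr)\neq0.$$
So $\Sq^1\Sq^2\cdots\Sq^{m/2}u$ is a nonzero class of degree $q-1$, and must equal $v$.
\end{proof}

\noindent{\bf The Hurewicz image.} It remains to compose the two maps and check the other monomials.

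\begin{proof}[Proof of Proposition~{\rm\ref{sphere}}]
Put $f=(g\wedge1)\sigma$. Lemmas~\ref{mapg} and~\ref{maps} give $f^*(x^{q-1}t)\neq0$. We show by induction on $a$ that $f^*(x^at^{q-a})=0$ for $1\leq a\leq q-2$. For $a<7m$ this holds because $g^*(x^a)=0$.

Let $7m\leq a\leq q-2$. Then $q/2<a+1<q$, so $a+1=pc$ with $p$ a power of $2$ and $c\geq3$ odd. The positive integer $a-p=p(c-1)-1$ is congruent to $-1$ modulo $2p$. Hence $\binom{a-p}p$ is odd, and $\Sq^px^{a-p}=x^a$. By the Cartan formula,
$$\Sq^p(x^{a-p}t^{q-a})=x^at^{q-a}+(\mbox{a sum of monomials $x^{a'}t^{q-a'}$ with $1\leq a'<a$}).$$
The left side is killed by $f^*$, and so is the sum in parentheses, by induction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{models}}]
Stably, $\P\wedge\P$ is a wedge summand of $(\P\times\P)_+$. The Pontryagin--Thom construction thus turns $f$ into a stably framed $q$-manifold $W$ with line bundles $\gamma$ and $\delta$. Their first Stiefel--Whitney classes satisfy
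\begin{equation}\label{Wnumbers}
x^{q-1}t[W]=1\qquad\mbox{and}\qquad x^at^{q-a}[W]=0\quad\mbox{for }1\leq a\leq q-2.
\end{equation}
Let $V\subset W$ be the zero set of a transverse section of $(q-1-n)\gamma\oplus\delta$. It has dimension $n$, and its normal bundle in $W$ is the restriction of this bundle. Since $W$ is stably parallelizable, (a) follows. The class dual to $V$ is $x^{q-1-n}t$, so
$$x^{n-i}t^i[V]=x^{q-1-i}t^{i+1}[W]\qquad\mbox{for }0\leq i\leq n.$$
Here $q-1-i\geq1$, so~(\ref{Wnumbers}) gives~(b).
\end{proof}

\section{The lower bounds}\label{lower}
Let $\chi$ be the conjugation of the Steenrod algebra. The total operation $\chi(\Sq)=\sum_i\chi(\Sq^i)$ is the multiplicative operation inverse to the total square $\Sq$. On a class $x$ of degree one it takes the value $x+x^2+x^4+\cdots$.

\medskip\noindent{\bf Arbitrary nonbounding manifolds.} The following argument is that of~\cite{Wood,JW}.

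\begin{proposition}\label{wood}
If $M$ is a nonbounding manifold of dimension $n>0$, then $\sw(M)\geq\mu(n)$.
\end{proposition}

\begin{proof}
Put $k=\sw(M)\geq1$. The Pontryagin--Thom map $S^n\to MO$ of $M$ induces a nonzero functional on $H^n(MO)$, whose values are the normal characteristic numbers of $M$. It kills the image of each $\Sq^i$ with $i>0$. By the definition of $k$, it factors through the surjection
$$H^*(MO)\to\widetilde H^{*+k}(MO(k)),$$
which commutes with Steenrod squares. The target is the module $I$ of symmetric polynomials in $\F[x_1,\ldots,x_k]$ that are divisible by $x_1\cdots x_k$. We obtain a nonzero functional $\psi$ on the part of $I$ of degree $n+k$, and $\psi$ kills $\Sq^iI$ for all $i>0$.

Choose a monomial, divisible by $x_1\cdots x_k$, whose $\Sigma_k$-orbit sum is not killed by $\psi$. Write it as $yz^2$, where $y$ is the product of the $r$ variables that have odd exponent, and let $d$ be the degree of $z$. Then $r+2d=n+k$. The part of degree $n+k$ of the identity $\Sq(\chi(\Sq)(y)\,z)=y\,\Sq(z)$ is
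\begin{equation}\label{chitrick}
yz^2=\chi(\Sq^d)(y)\,z+\sum_{i=1}^d\Sq^i\bigl(\chi(\Sq^{d-i})(y)\,z\bigr).
\end{equation}
The stabilizer $G\subset\Sigma_k$ of the monomial fixes both $y$ and $z$. So each $\chi(\Sq^{d-i})(y)\,z$ is $G$-invariant. It is also divisible by $yz$, and hence by $x_1\cdots x_k$. Sum the translates of~(\ref{chitrick}) over $\Sigma_k/G$ and apply $\psi$. The terms with $i>0$ contribute zero, and so $\chi(\Sq^d)(y)\neq0$.

Every monomial of $\chi(\Sq)(y)$ has degree a sum of $r$ powers of $2$. Therefore $\alpha(r+d)\leq r$, and
$$\alpha(n+2k)=\alpha\bigl(2(r+d)+(k-r)\bigr)\leq r+(k-r)=k.\qedhere$$
\end{proof}

If $M$ immerses in codimension $k$, then $\sw(M)\leq k$. If it embeds in codimension $k$, then the mod $2$ Euler class $\bar w_k$ of its normal bundle also vanishes~\cite[Corollary~11.4]{MS}, and so $\sw(M)\leq k-1$. This completes the proofs of Theorems~\ref{embed} and~\ref{immerse}.

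\begin{proof}[Proof of Corollary~{\rm\ref{typical}}]
It suffices to show that, for each $0<\varepsilon<\frac12$, the inequality $|\mu(n)-\frac12\log_2n|\leq\varepsilon\log_2n$ holds on a set of density one.

From $\alpha(n+2k)\leq\alpha(n)+\log_2k+1$ we get $\mu(n)\leq\alpha(n)+O(\log\log n)$. The upper estimate now follows from the law of large numbers for binary digits.

For the lower estimate, let $N$ be large and suppose that $n\leq N$ and $\mu(n)\leq(\frac12-\varepsilon)\log_2N$. Then $n+2\mu(n)$ is an integer not exceeding $2N$ with at most $(\frac12-\varepsilon)\log_2N$ binary ones. By the tail bound for the binomial distribution, there are $O(N^{1-\eta})$ such integers, for some $\eta>0$ depending on $\varepsilon$. Each of them arises from $O(\log N)$ values of $n$. Hence there are $o(N)$ such $n$.
\end{proof}

\noindent{\bf Indecomposable manifolds.} For a class $z$ of degree $n-k$ on an $n$-manifold $M$, Wu's formula gives
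\begin{equation}\label{wu}
\chi(\Sq^k)(z)[M]=\bar w_kz[M].
\end{equation}

\begin{proof}[Proof of Theorem~{\rm\ref{gens}(a)} and conclusion of the proof of Theorem~{\rm\ref{proj}}]
Put $k=q-1-n$ and $r=n-k$. Both are positive, since $q/2\leq n\leq q-2$. By~(\ref{wbarP}) we have $\bar w_k(\P^n)=x^k$, so~(\ref{wu}) shows that $\chi(\Sq^k)(x^r)=x^n$ in $\P^n$. The same equality then holds in $\P^\infty$, and the splitting principle yields $\chi(\Sq^k)(s_r)=s_n$. Applying~(\ref{wu}) to an arbitrary $n$-manifold $M$, we obtain
$$\bar w_ks_r[M]=s_n[M].$$
Thus every indecomposable $M$ has $\sw(M)\geq q-1-n$, and cannot immerse in $\R^{q-2}$. This applies to $\P^n$ for even $n$, and~(\ref{wbarP}) gives the opposite inequality $\sw(\P^n)\leq q-1-n$.
\end{proof}

\end{document}
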